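\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Single top quark $tW+X$ production at NNLO:\\[1mm]
an infrared safe removal of top pair production}\\[8mm]
{\bf ABSTRACT}
\end{center}

\noindent
The existing methods for separating $tW+X$ from $t\bar t$ production cover the next-to-leading order and one part of the following order. We give a definition of the $tW+X$ cross section which covers the complete next-to-next-to-leading order (NNLO). A fixed window in the $Wb$ mass leaves a collinear divergence, and a continuous infrared safe weight cannot remove the resonance. Both problems are solved by a window which closes slowly in the collinear limits. We construct such a cut for any number of partons. It keeps all Born events and rejects on-shell $t\bar t$ events with arbitrary radiation in production and decay. From the standard soft and collinear factorisation of QCD we derive that the cross section with this cut is finite through NNLO, with all diagrams kept and the top width set to zero. The definition is therefore exactly gauge invariant and needs no reshuffling of momenta.

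\section{Introduction}

Associated production of a top quark and a $W$ boson probes the $Wtb$ vertex and is a background to many searches at the LHC. Its two-loop amplitude is known~\cite{Chen}, and soft-gluon corrections have been taken to third order~\cite{KY}. A complete NNLO prediction also needs a definition of the process. The real corrections contain $t\bar t$ production followed by $\bar t\to W^-\bar b$, and they diverge at zero top width. Three kinds of solution are in use.

In \emph{approach I} the resonant events are cut away. Belyaev and Boos~\cite{BB}, following~\cite{BBD}, excluded a window of about $\pm25$~GeV in the $Wb$ mass. They combined the remaining $2\to3$ events with $gb\to tW$ and obtained about 62~pb for the sum of both charges. The cut is gauge invariant and acts on events, but we shall see that it is not collinear safe. A veto on the additional $b$ quark~\cite{CT} is collinear safe at next-to-leading order (NLO), but it only reduces the resonance.

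In \emph{approach II} an on-shell $t\bar t$ term is subtracted, from the total rate~\cite{Tait} or point by point~\cite{FLMWW,Demartin,STR}. The local version depends on how the momenta are put on shell. Dong, Li, Li and Wang~\cite{Dong} extended the subtraction to the one-loop $tW\bar b$ contribution by expanding around the resonance. Theirs is the furthest step towards NNLO known to us. It does not treat double real emission, where two resonant propagators overlap with each other and with the infrared singularities.

In \emph{approach III} the resonant diagrams, or their square, are dropped~\cite{FLMWW,Demartin}, which breaks gauge invariance. The recent NLO prescription of Durieux et al.~\cite{Durieux} confines this violation to a mass window.

One may also give up the separation and compute off-shell $W^+W^-b\bar b$ production~\cite{offshell}. An exact NNLO result then requires two-loop amplitudes with many more legs.

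In this paper we carry approach I to NNLO in all partonic channels. The width of our window depends on the angles between the partons. Angle-dependent cuts are familiar from Frixione's photon isolation~\cite{iso}, and averages over angular regions from~\cite{JWJ}. We take as given the following three facts, on which NNLO subtraction methods are based (the formulae are collected in~\cite{CH}).

\medskip\noindent
(A) Tree amplitudes factorise in all single and double unresolved limits, at points where no hard propagator is on shell~\cite{CG,Czakon}.

\noindent
(B) One-loop amplitudes factorise in the soft and collinear limits~\cite{oneloop}. The remainder is power suppressed, uniformly on compact sets which contain no other Landau singularity.

\noindent
(C) The poles obtained by integrating the universal factors in (A) and (B) cancel those of the loop amplitudes and of the $\overline{\rm MS}$ counterterms. The cancellation does not depend on the form of the hard amplitudes.
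\medskip

These facts do not settle our problem. The limits are not uniform near the resonance, and the cut has to be discontinuous exactly there.

Section 2 determines which windows are allowed at NLO, and section 3 defines the cut. Sections 4 and 5 treat the double real and the loop corrections. The result and its limitations are collected in section 6.

\section{The $2\to2$ and $2\to3$ processes: conditions on the mass window}

We consider $tW^-$ production with five massless flavours, at lowest order in the weak coupling and in $4-2\epsilon$ dimensions. The top mass is $m$, and all widths are zero.

Energies and angles refer to the $W$ rest frame. An outgoing massless parton $i$ has energy $E_i$. It makes an angle $\theta_i$ with the nearer beam and an angle $\theta_{ij}$ with parton $j$. For a set $S$ of such partons, with total momentum $p_S$, let
\begin{equation}
z_S=\frac{(p_W+p_S)^2-m_W^2}{m^2-m_W^2}.
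\end{equation}
The antitop is on shell at $z_S=1$. For one parton $z=E/E_*$, where $E_*=(m^2-m_W^2)/(2m_W)$.

As independent variables we use $p_W$, the top rapidity $y_t$ and the parton momenta. Momentum conservation fixes the top transverse momentum and the incoming momenta $k_a,k_b$. Then
\begin{equation}
d\sigma={\cal L}\,|M|^2\,dy_t\,[dp_W]\prod_i E_i^{1-2\epsilon}dE_i\,d\Omega_i .
\label{ps}
\end{equation}
The factor ${\cal L}$ contains the flux, the parton densities and, if desired, an infrared safe observable. We assume that it is Lipschitz in these variables. Its support lies in a compact box with $E_i\le E_{\max}$, and all estimates are made on this box. The positive constants $c,C$ may depend on the masses, the collider energy and the cut. We write $f\asymp g$ for $cg\le f\le Cg$.

Take $gg\to tW^-\bar b$ near $\theta=0$ and $z=1$. The product $\theta(1-z)M$ is smooth there. By (A) its value at $\theta=0$ is $(1-z)A$, where $A$ is a splitting amplitude times the Born amplitude. Hence
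\begin{equation}
M=\frac{A}{\theta}+\frac{B}{1-z}
\label{AB}
\end{equation}
with $B$ smooth. At $z=1$, $B$ is proportional to the amplitude for on-shell $t\bar t$ production and decay. Its spin-summed square does not vanish at $\theta=0$, since the antitop can emit its $\bar b$ along the beam.

It follows that \emph{no continuous weight can define the $tW$ process at zero width}. Suppose that a non-negative weight is continuous at $\theta=0$, where collinear safety makes it equal to the Born weight. Let it be positive at a Born point which leaves enough beam energy for a collinear parton with $E=E_*$. It is then positive in a neighbourhood of $\theta=0$, $z=1$, and the integral of $|B|^2/(1-z)^2$ diverges. This applies in particular to the $b$ veto.

Let us instead reject the events with $|1-z|<\delta(\theta)$, and denote the step function of the cut by $\Theta$. After subtraction of the gluon splitting term we have to integrate
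\begin{equation}
\Theta|M|^2-\frac{|A|^2}{\theta^2}
=-(1-\Theta)\frac{|A|^2}{\theta^2}
+\Theta\frac{|B|^2}{(1-z)^2}
+\Theta\frac{2\,{\rm Re}\,AB^*}{\theta(1-z)}
\end{equation}
with the measure $\theta\,d\theta\,dz$. The $z$ integrals of the first two terms are of order $\delta/\theta^2$ and $1/\delta$, and these terms have disjoint supports. The interference is odd in $1-z$ up to an integrable term of order $1/\theta$. Its modulus is controlled by $\ln(1/\delta)\le\theta/\delta+\ln(1/\theta)$. So the integral converges absolutely if and only if
\begin{equation}
\int_0\frac{d\theta}{\theta}\,\delta(\theta)<\infty
\qquad\hbox{and}\qquad
\int_0\frac{\theta\,d\theta}{\delta(\theta)}<\infty .
\label{crit}
\end{equation}
For $\delta\propto\theta^a$ this means $0<a<2$.

A fixed window violates the first condition. If the $b$ mass is the regulator, as in~\cite{BB}, the difference between the $2\to3$ rate and the splitting term contains, for each beam,
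\begin{equation}
-\frac{\alpha_s}{2\pi}\ln\frac{\mu^2}{m_b^2}
\int d\xi_1d\xi_2\,g(\xi_2)\int d\hat\sigma_{bg\to tW}
\int_{\rm window}\frac{d\zeta}{\zeta}\,P_{qg}(\zeta)\,g(\xi_1/\zeta).
\end{equation}
Here $\zeta=w/(w+m_{Wb}^2-m_W^2)$ and $w=2k\cdot p_W$, with $k$ the momentum of the incoming $b$. This follows from $p_{\bar b}=k(1-\zeta)/\zeta$. The excluded range is not small. At the $tW$ threshold, with $m=175$~GeV, a window of $\pm25$~GeV removes $0.38<\zeta<0.56$.

\section{Treatment of additional partons: construction of the cut}

With more partons, the antitop may have decayed into the $W$ and any subset $S$ of them. Every subset therefore needs a window. This window must close when a member of $S$ becomes collinear with a beam or with a non-member. In addition, the windows of $S$ and $S\cup\{j\}$ must combine into that of $S$ when $j$ becomes soft.

The rate of closing is set by
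\begin{equation}
h(\theta)=\sum_{j\ge1}2^{-j}\left[1-\exp\left(-2^{j^2}\theta\right)\right].
\end{equation}
This function is increasing and concave, with $h(0)=0$ and $h<1$. At $\theta=2^{-J^2}$ the term $j=J$ equals $(1-1/e)2^{-J}$. The terms $j\ge J$ add up to at most $2^{1-J}$, and the others to at most $2^{1-2J}$. Thus $h\asymp2^{-\sqrt{\log_2(1/\theta)}}$ at small angles, and for all $a>0$ and $k\ge0$
\begin{equation}
h(\theta)\ge c_a\theta^a,\qquad
\int_0^1\frac{d\theta}{\theta}\,|\ln\theta|^k\,h(\theta)^a<\infty .
\label{h}
\end{equation}

We assign a weight $\rho_S$ to each subset by the following random selection.

\noindent
1) Draw $v$ uniformly from $[0,1]$, and retain the partons with $h(\theta_i)>v$.

\noindent
2) Draw $j\ge1$ with probability $2^{-j}$. Divide the sphere of directions into cells by a Poisson number of uniformly distributed great circles, with mean $\pi2^{j^2}$. Mark each cell independently with probability $1/2$.

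\noindent
Let $\rho_S$ be twice the probability that the retained partons in marked cells are exactly those of $S$. It is a fixed function of the directions. \emph{An event belongs to $tW+X$ if}
\begin{equation}
\boxed{\ \kappa^2R<1,\qquad R=\sum_{S:\ \rho_S>0}\rho_S\,\frac{z_S}{(1-z_S)^2}\ }
\label{cut}
\end{equation}
where $\kappa>0$ is a parameter. From now on $\Theta$ denotes this cut. It ignores flavour, so soft $b\bar b$ pairs cause no difficulty.

Through NNLO only one or two partons occur, and the weights are elementary. A random great circle separates two directions with probability $\theta_{12}/\pi$. They therefore lie in different cells with probability $h(\theta_{12})$. For one parton $\rho=h(\theta)$, and for two
\begin{equation}
\rho_{12}=\min\{h(\theta_1),h(\theta_2)\}\left[1-\tfrac12h(\theta_{12})\right],
\qquad \rho_i=h(\theta_i)-\rho_{12}.
\label{rho}
\end{equation}

The cut has three properties at every multiplicity. First, Born events have $R=0$ and are accepted. Second, $R$ is an average of a function of the total momentum in a random region, and this region never contains a beam direction. So $R$ is unchanged by a collinear splitting, by a parton of zero energy, and by a parton along a beam. Third, if the directions are distinct and off the beams, all $\rho_S$ are positive. An on-shell $t\bar t$ event then has $R=\infty$ and is rejected.

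We need the last property in quantitative form. Let $\vartheta_S$ be the smallest angle between a member of $S$ and a non-member or a beam. Equation~(\ref{rho}) gives $\rho_S\ge h(\vartheta_S)^2/2$. In an accepted event either $z_S<1/2$ or $(1-z_S)^2>\kappa^2\rho_S/2$. By (\ref{h}), for every $a>0$,
\begin{equation}
|1-z_S|\ge c_a\,\vartheta_S^{\,a}\qquad\hbox{for all non-empty }S .
\label{gap}
\end{equation}
Also, there is an $E_0>0$ such that events with all $E_i\le E_0$ are accepted and have all $z_S\le1/2$.

For one parton the rejected interval is $|\ln z|\le u$, where $2\sinh(u/2)=\kappa\sqrt{h(\theta)}$. Its width satisfies both conditions (\ref{crit}). At wide angles and small $\kappa$ it is close to the window $|m_{Wb}-m|<\Delta$ of~\cite{BB}, with
\begin{equation}
\kappa=\frac{2m\Delta}{m^2-m_W^2}.
\end{equation}

The dependence of the NLO rate on $\Delta$ is easily found for smooth parton densities. Write the integrand as $\varphi(z)/(1-z)^2$. Its integral outside the window equals the Hadamard finite part of the full integral, plus
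\[
\varphi(1)\coth(u/2)-u\,\varphi'(1)+O(u\sup|\varphi''|).
\]
The derivatives are $O(\theta^{-2})$ by (\ref{AB}), so the last two terms integrate to $O(\kappa)$. The residue $\varphi(1)$ gives $m\Gamma\,d\sigma_{t\bar t}/[\pi(m^2-m_W^2)]$, where $\Gamma$ is the tree-level rate of $t\to Wb$. Therefore
\begin{equation}
\sigma_{\rm NLO}(\Delta)=\sigma_0+\frac{\Gamma}{\pi\Delta}\int\frac{d\sigma_{t\bar t}}{\sqrt{h(\theta_{\bar b})}}+O(\Delta).
\label{tail}
\end{equation}
The finite part $\sigma_0$ is a subtracted rate in the sense of approach II, independent of $h$ and $\Delta$. The second term is the off-shell tail of the resonance.

The normalisation can be compared with Table~1 of~\cite{BB}, where $h=1$ and $\sigma_{t\bar t}=602$~pb. The tail changes by $602/(30\pi)=6.4$~pb between $\Delta=10\Gamma$ and $15\Gamma$. The tabulated change, which includes the $O(\Delta)$ terms, is 7.4~pb.

\section{The $2\to4$ processes: overlapping resonant and infrared singularities}

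We first isolate the infrared singularities as powers of suitable variables. We then show that their coefficient is bounded on accepted events, and that it reaches its limits fast enough after integration over one energy.

\paragraph{Variables.}
Each propagator of a tree diagram divides the external legs into two groups. If it separates $t$ from $W$, it is a top propagator. According to the position of the incoming partons, its denominator is proportional to $1-z_S$, or equals $(p_t+p_S)^2-m^2\asymp\sum_{i\in S}E_i$, or has a spacelike momentum and cannot vanish.

The other propagators are massless. Those which can vanish are $p_1\cdot p_2$, $k_a\cdot p_i$,
\begin{equation}
-(k_a-p_1-p_2)^2\asymp k_a\cdot p_1+k_a\cdot p_2 ,
\label{triple}
\end{equation}
and the same with $k_b$. Relation (\ref{triple}) follows from $p_S^2\le2(k_a\cdot p_S)(k_b\cdot p_S)/(k_a\cdot k_b)$, because $k_b\cdot p_S/k_a\cdot k_b$ stays below one on the box.

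We use a sector decomposition of the type introduced by Czakon~\cite{Czakon}. Order the energies as $E_1=E$ and $E_2=x_1E$, with $x_1\le1$. A smooth partition of unity divides the angles into regions of four kinds:

\noindent
1) no angle is small;

\noindent
2) just one of $\theta_1,\theta_2,\theta_{12}$ is small, and we call it $x_2$;

\noindent
3) the partons are near different beams, with $x_2=\theta_1$ and $x_3=\theta_2$;

\noindent
4) both are near one beam. Then $x_2$ is the size of the triangle formed by the three directions. If one side is much shorter than the others, its length is $x_2x_3$.

\noindent
We use polar coordinates for each small separation. The right side of (\ref{triple}) may still contain a factor $\asymp x_j^2+x_1$. In that case we split the region once more, putting $x_1=x_j^2x'$ in one part and $x_1=x'^2$, $x_j=x'x''$ in the other. We continue to call the resulting variables $x_j$.

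Every infrared denominator is now a monomial times a smooth non-vanishing function. The cross section of a sector takes the form
\begin{equation}
\int dy\int\frac{dE}{E^{1+4\epsilon}}\prod_j\frac{dx_j}{x_j^{1+a_j\epsilon}}\;G,
\qquad G={\cal L}\,\Theta\,F,\qquad a_j>0 .
\label{sector}
\end{equation}
Here $dy$ is the measure of the remaining variables, and smooth factors have been absorbed in ${\cal L}$. The function $F$ is $|M|^2$ times a monomial $\asymp(E_1E_2\alpha\beta)^2$, where $\alpha,\beta$ are the two smallest of $\theta_1,\theta_2,\theta_{12}$. For one parton the corresponding function is $F_1=E^2\theta^2|M|^2$.

By (A), $F$ has a finite limit at a dense set of points of each face $x_j=0$ or $E=0$. A smooth function divided by a monomial, if it has this property, is smooth by Taylor's formula. Thus
\begin{equation}
F=\frac{N}{(1-z_1)^2(1-z_2)^2(1-z_{12})^2},
\label{N}
\end{equation}
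with $N$ smooth on the closed sector. For $E\le E_0$ there is neither a cut nor a resonance, and (\ref{sector}) is of the usual kind. We may therefore take $E>E_0$.

\paragraph{Bound on accepted events.}
We show that $F_1$ and $F$ are bounded wherever (\ref{gap}) holds with $a=1/30$ and any fixed constant.

For one parton, $F_1$ differs from its value at $\theta=0$ by at most $C\theta/(1-z)^2\le C\theta^{1-2a}$. That value is a splitting function times the Born term, and is bounded. The same argument applies to the colour and spin correlated squares, since (A) holds for amplitudes.

For two partons let $x$ be the smallest of the $x_j$. Every angle is at least $cx^3$, so $|1-z_S|\ge cx^{3a}$. If $x$ is not small, (\ref{N}) gives the bound. Otherwise move this variable to zero, keeping the others fixed. Each $z_S$ changes by $O(x)$, so $|1-z_S|$ changes by less than a factor of two. By (\ref{N}), $F$ changes by at most
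\begin{equation}
Cx\,(x^{3a})^{-7}=Cx^{3/10}.
\end{equation}
It remains to bound $F$ at the end point, where (A) applies.

Suppose that both partons are unresolved there. Then $F$ is a Born term times a double collinear, triple collinear or soft-collinear factor. These contain only infrared denominators. The argument leading to (\ref{N}) shows that $F$ is smooth, hence bounded, on the whole face.

Suppose instead that one resolved parton remains, with variables $z'$ and $\theta'$. Relabel the partons so that its direction is that of parton 1. There are three cases:
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
limit & bound on the universal factor & sets with $z_S\to z'$\\
\hline
2 soft & $C/[E_2\min(\theta_2,\theta_{12})]^2$ & $\{1\}$, $\{1,2\}$\\
2 along a beam & $C/(E_2\theta_2)^2$ & $\{1\}$\\
2 along 1 & $C(E_1+E_2)^2/(E_1E_2\theta_{12})^2$ & $\{1,2\}$\\
\hline
\end{tabular}
\end{center}
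The product $\alpha\beta$ is at most the product of any two of the three angles. So in each case $F$ is a sum of correlated functions $F_1$ with bounded coefficients.

Moreover, one of the sets in the last column has $\vartheta_S\ge c\theta'$. In the soft case this follows from $\theta_1\le\theta_2+\theta_{12}$. In the second case it follows from this inequality and $\theta_2\ll\theta_{12}$, and in the third from $\theta_{12}\ll\theta_1$. Applying (\ref{gap}) to this set gives $|1-z'|\ge c\,\theta'^{\,a}$. The one-parton bound then completes the argument.

\paragraph{Approach to the limits.}
The function $G$ is not continuous, but it is continuous after integration over $E$. Consider
\begin{equation}
P=(1-\kappa^2R)\,(1-z_1)^2(1-z_2)^2(1-z_{12})^2 .
\end{equation}
The $\rho_S$ do not depend on $E$. The variables $z_1,z_2$ are linear in $E$, and $z_{12}$ is quadratic. Hence $P$ is a polynomial in $E$ of degree at most 8, with $P=1$ at $E=0$.

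The cut is the condition $P>0$, and we use this form on the faces as well. There it agrees with the cut for fewer partons, except at finitely many values of $E$. The bound on $G$ extends to the faces by continuity.

The Remez inequality~\cite{Remez} states that a polynomial of degree at most $n$ obeys $\sup_I|P|\le(4|I|/|K|)^n\sup_K|P|$ for any measurable subset $K$ of an interval $I$. It gives
\begin{equation}
\big|\{E\in[0,E_{\max}]:\ |P|\le\lambda\}\big|\le4E_{\max}\lambda^{1/8}.
\label{remez}
\end{equation}

Take two points of the closed sector with the same $E$, at a small distance $\tau$. Since $h$ is concave, $|h(\theta)-h(\theta')|\le h(|\theta-\theta'|)$. So $P$ varies by at most $C_1h(\tau)$ along the segment between the points. Put $\lambda=2C_1h(\tau)$, and distinguish three cases by the value of $P$ at the first point.

\noindent
1) If $P<-\lambda$, both points are rejected.

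\noindent
2) If $P>\lambda$, the whole segment is accepted. On it the denominator of (\ref{N}) is at least $P\ge\lambda/2$, so $G$ changes by at most $C\tau/\lambda^2$.

\noindent
3) If $|P|\le\lambda$, we use the bound on $G$ together with (\ref{remez}).

\noindent
For the values $G$ and $G'$ at the two points we obtain
\begin{equation}
\int_{E_0}^{E_{\max}}dE\,|G-G'|\le C\left[\frac{\tau}{h(\tau)^2}+h(\tau)^{1/8}\right]\le C\,h(\tau)^{1/8},
\label{modulus}
\end{equation}
uniformly in all other variables.

Now write each $G$ in (\ref{sector}) as its value at $x_j=0$ plus the difference $D_jG=G-G|_{x_j=0}$, for every $j$. The first part integrates to a pole $-1/(a_j\epsilon)$. What remains are repeated differences in some $l$ of the variables, the others being set to zero. We may apply (\ref{modulus}) to any one of the $l$ differences, so
\begin{equation}
\int dE\,|D_1\cdots D_lG|\le C\min_{j\le l}h(x_j)^{1/8}\le C\prod_{j\le l}h(x_j)^{1/(8l)} .
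\end{equation}
By (\ref{h}) this is integrable with $\prod_j|\ln x_j|^{k_j}dx_j/x_j$ for all $k_j$. End-point subtractions in the extra-dimensional angles are covered by the same estimate.

The double real cross section thus has an expansion for $\epsilon\to0^-$ with absolutely convergent coefficients. Its poles contain $G$ only on the faces. There $\Theta F$ is the usual universal factor times a squared amplitude of lower multiplicity, multiplied by its own cut (\ref{cut}).

\section{The one-loop $2\to3$ processes: rescattering and cancellation of the poles}

Let now $F=2E^2\theta^2\,{\rm Re}\,M^{(0)*}M^{(1)}$, and let $y$ denote all variables except $\theta$. Since the antitop can be on shell inside the loop, we first locate the singularities of $F$ at $z\ne1$.

By the Coleman--Norton theorem~\cite{CN}, the on-shell lines of a singular loop describe a classical process. A soft line gives either an ordinary infrared singularity or $z=1$. Without soft lines, two particles separate and their descendants meet again. A massless particle which starts at the collision point, or passes through it along a beam, can be met again only by massless particles collinear with it. This gives the ordinary collinear singularities.

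Both particles must therefore be heavy, and flavour conservation leaves only a $t\bar t$ pair carrying the full incoming momentum. Either the pair is at threshold, $\hat s=4m^2$, or the antitop decays and its $\bar b$ overtakes the top and scatters on it. These are a square-root threshold and a logarithmic triangle singularity~\cite{CN}, both square integrable.

Both occur only in diagrams with a $t\bar t$ cut in the $\hat s$ channel. In such diagrams no chain of massless lines joins an incoming parton to the outgoing one. They are thus regular at $\theta=0$, and their contribution to $F$ is $O(\theta)$ in the mean square. The other diagrams are covered by (B) as long as $z$ stays away from 1.

The regions $E\le E_0$ and $\theta\ge c$ therefore need no new argument. In the remaining region write
\begin{equation}
F=F_c+r,\qquad F_c=K_0+\theta^{-2\epsilon}K_1 ,
\end{equation}
where $F_c$ is the collinear limit. The functions $K_0,K_1$ are built from splitting amplitudes and $gb\to tW$ amplitudes, and contain no resonance. We have to integrate
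\begin{equation}
\Theta F=F_c-(1-\Theta)F_c+\Theta r
\label{rv}
\end{equation}
with ${\cal L}\,\theta^{-1-2\epsilon}d\theta\,dy$. The first term gives the standard collinear poles. As usual, the other two are expanded in $\epsilon$ before integration.

The window has width $O(\sqrt h)$. By the Cauchy--Schwarz inequality, the $y$ integral of each coefficient of the second term is at most $Ch^{1/4}|\ln\theta|^k$ for some $k$. This is integrable by (\ref{h}).

For the third term let $r$ stand for any of its coefficients through order $\epsilon^0$. The discussion above shows that
\begin{equation}
I(\delta,\theta)=\int_{|1-z|>\delta}r^2\,dy\ \longrightarrow\ 0
\qquad(\theta\to0,\ \delta>0\hbox{ fixed}).
\label{I}
\end{equation}
We need a rate which remains valid when $\delta$ shrinks with $\theta$. It follows from the class of functions involved (for related properties of Feynman integrals see~\cite{DGS}).

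A function is called constructible if it is a finite sum of products of globally subanalytic functions and logarithms of positive such functions. The globally subanalytic functions include the semialgebraic ones and the trigonometric functions on bounded intervals. Cluckers and Miller~\cite{CM} proved the following.

\noindent
1) If $f(v,y)$ is constructible and integrable over $y$ for every $v$, its integral is constructible.

\noindent
2) If $f(v,T)$ is constructible and tends to zero as $T\to\infty$ for every $v$, there are $b>0$ and a positive globally subanalytic function $g$ such that $|f(v,T)|\le T^{-b}$ for $T>g(v)$.

Through order $\epsilon^0$, a one-loop amplitude consists of algebraic functions and of logarithms and dilogarithms with algebraic arguments~\cite{scalar}. The real and imaginary parts of the latter are parameter integrals of semialgebraic functions. So $r$, and with it $I$, is constructible.

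Apply 2) to (\ref{I}) with $v=\delta$ and $T=1/\theta$. A globally subanalytic function of one variable grows at most as a power~\cite{vdD}, so $g(\delta)\le\delta^{-k}$ for some $k>0$ and all small $\delta$. The choice $\delta=\theta^{1/(2k)}$ then gives $I\le\theta^b$ for small $\theta$. By (\ref{gap}) with $a<1/(2k)$, all accepted events at small $\theta$ have $|1-z|>\delta$. Hence
\begin{equation}
\int dy\,\Theta\,|r|\le C\,\theta^{b/2},
\end{equation}
and the third term of (\ref{rv}) is integrable too. The value of $k$ is not needed, because $h$ vanishes more slowly than any power.

We can now collect the poles. Those from the phase space integrals are universal factors acting on amplitudes of lower multiplicity, each with its cut. The explicit poles of a loop amplitude multiply lower-order amplitudes at the same momenta, so they carry the same cut. The $\overline{\rm MS}$ counterterms are convolutions of lower-order cross sections with this cut, which depends on the beams only through their directions.

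The total pole part is therefore that of an ordinary process in which every hard amplitude $M$ has been replaced by $\Theta M$. We have shown that $\Theta M$ has the same unresolved limits as $M$, with integrable remainders. By (C), the poles cancel.

\section{Final results and conclusions}

Given the standard properties (A)--(C), we have obtained the following result.

\medskip\noindent
\emph{For every $\kappa>0$, the cross section for $pp\to tW^-+X$ with the cut (\ref{cut}), computed from all diagrams at zero top width and with $\overline{\rm MS}$ parton densities, is finite at LO, NLO and NNLO. The same holds with any Lipschitz infrared safe observable inserted. The cut accepts all Born events and, at any multiplicity, rejects all on-shell $t\bar t$ events outside a set of measure zero.}
\medskip

The case of $\bar tW^+$ follows by charge conjugation. Only complete on-shell amplitudes with real masses enter, so gauge invariance is exact. The two-loop amplitude of~\cite{Chen} is used unchanged. The real emission events keep their momenta and their positive tree-level weights, and the selection needs only the elementary expressions (\ref{rho}). We have also found the necessary and sufficient conditions (\ref{crit}) on a mass window at NLO. They exclude the fixed window, and the $b$ veto is excluded by continuity.

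The result is a definition together with a derivation of its finiteness. We have not evaluated the cross section numerically, and the slow closing of the window may make the numerical convergence slow. As in~\cite{BB}, the rate depends on the window, at NLO according to (\ref{tail}). The rejected region contains non-resonant events as well, and a full description of the data must supply it separately. Finite-width corrections and orders beyond NNLO are not covered by our argument.

\begin{thebibliography}{99}
\bibitem{Chen} L.-B. Chen, L. Dong, H. T. Li, Z. Li, J. Wang and Y. Wang, arXiv:2212.07190.
\bibitem{KY} N. Kidonakis and N. Yamanaka, arXiv:2102.11300.
\bibitem{BB} A. Belyaev and E. Boos, Phys. Rev. D63 (2001) 034012, hep-ph/0003260.
\bibitem{BBD} A. Belyaev, E. Boos and L. Dudko, Phys. Rev. D59 (1999) 075001.
\bibitem{CT} J. Campbell and F. Tramontano, Nucl. Phys. B726 (2005) 109, hep-ph/0506289.
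\bibitem{Tait} T. M. P. Tait, Phys. Rev. D61 (2000) 034001, hep-ph/9909352.
\bibitem{FLMWW} S. Frixione, E. Laenen, P. Motylinski, B. R. Webber and C. D. White, JHEP 07 (2008) 029, arXiv:0805.3067.
\bibitem{Demartin} F. Demartin, B. Maier, F. Maltoni, K. Mawatari and M. Zaro, arXiv:1607.05862.
\bibitem{STR} S. Frixione et al., arXiv:1907.04898.
\bibitem{Dong} L. Dong, H. T. Li, Z.-Y. Li and J. Wang, arXiv:2411.07455.
\bibitem{Durieux} G. Durieux, H. El Faham, R. Frederix, D. Pagani and M. Zaro, arXiv:2607.27323.
\bibitem{offshell} T. Je\v zo, J. M. Lindert, P. Nason, C. Oleari and S. Pozzorini, Eur. Phys. J. C76 (2016) 691; L. Buonocore, M. Grazzini, S. Kallweit, J. M. Lindert and C. Savoini, arXiv:2507.11410.
\bibitem{iso} S. Frixione, Phys. Lett. B429 (1998) 369.
\bibitem{JWJ} D. Bertolini, T. Chan and J. Thaler, JHEP 04 (2014) 013.
\bibitem{CH} M. Czakon and D. Heymes, Nucl. Phys. B890 (2014) 152.
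\bibitem{CG} S. Catani and M. Grazzini, Nucl. Phys. B570 (2000) 287.
\bibitem{Czakon} M. Czakon, Phys. Lett. B693 (2010) 259; Nucl. Phys. B849 (2011) 250.
\bibitem{oneloop} Z. Bern, V. Del Duca, W. B. Kilgore and C. R. Schmidt, Phys. Rev. D60 (1999) 116001; I. Bierenbaum, M. Czakon and A. Mitov, Nucl. Phys. B856 (2012) 228; S. Catani, D. de Florian and G. Rodrigo, JHEP 07 (2012) 026.
\bibitem{Remez} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer (1995), section 5.1.
\bibitem{CN} L. D. Landau, Nucl. Phys. 13 (1959) 181; S. Coleman and R. E. Norton, Nuovo Cim. 38 (1965) 438.
\bibitem{DGS} M. R. Douglas, T. W. Grimm and L. Schlechter, arXiv:2210.10057.
\bibitem{CM} R. Cluckers and D. J. Miller, Duke Math. J. 156 (2011) 311, arXiv:0911.4373, Theorem 1.3 and Proposition 1.5.
\bibitem{scalar} G. 't Hooft and M. Veltman, Nucl. Phys. B153 (1979) 365; R. K. Ellis and G. Zanderighi, JHEP 02 (2008) 002.
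\bibitem{vdD} L. van den Dries, Bull. Amer. Math. Soc. 15 (1986) 189.
\end{thebibliography}

\end{document}
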